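\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\logit}{\operatorname{logit}}

\begin{document}

\title[Exponential random graphs with covariates]{Exponential random graphs with covariates:\\ a sharp computational threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
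We determine the complexity of sampling and normalizing dense exponential random graph models (ERGM) with arbitrary edge covariates and a prescribed number of edges. To every Hamiltonian, with arbitrary subgraphs and coefficients of arbitrary sign, we attach a number $\kappa$ which measures the stability of a single vertex. If $\kappa<1$, both problems can be solved in polynomial time, even when the Glauber dynamics is exponentially slow. If $\kappa>1$, approximating the partition function within a factor $\exp(n^{2-\delta})$ is NP-hard. For the edge-triangle model with weight $e^{\lambda/n}$ per triangle, the tractable interval is $-8<\lambda<4$. The algorithm rests on a structural result: when $\kappa<1$, the ERGM is, up to a negligible error, a mixture of polynomially many explicit measures which satisfy a Poincar\'e inequality of optimal order.
\end{abstract}

\maketitle
\tableofcontents

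\section{Introduction}

Exponential random graph models (ERGM) are Gibbs measures on graphs whose Hamiltonian is a linear combination of subgraph counts \cite{fs}. Fitting such a model to data requires samples from it, or estimates of its normalizing constant. The models that are fitted are seldom homogeneous. Each pair of vertices carries its own external field, computed from covariates. Some pairs may be observed and others missing, and one often conditions on the number of edges.

The rigorous theory has mostly concerned the homogeneous ferromagnetic case. Bhamidi, Bresler and Sly \cite{bbs} proved that the Glauber dynamics is fast in the sub-critical phase and exponentially slow in the super-critical one. The free energy was computed in \cite{cd}, and an approximation by mixtures of block models was given in \cite{eg}. Ganguly and Nam \cite{gn} converted the mixing estimates of \cite{bbs} into a Poincar\'e inequality and Gaussian concentration throughout the sub-critical phase. Bresler, Nagaraj and Nichani \cite{bnn} then showed how to sample at low temperature from a well-chosen initial state. These mixing arguments use monotonicity and closeness to an Erd\H{o}s--R\'enyi graph, and neither is available for general signs and covariates. In that generality, functional inequalities and fast sampling come from perturbative conditions of Dobrushin type, as in \cite{ss}. Covariates with a fixed block structure are studied in \cite{mag}.

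In the negative direction, Bannister, Devanny and Eppstein \cite{bde} proved that the edge-triangle model with covariates is NP-hard to approximate. They give each triangle a negative log-weight which is polynomially large in $n$, whereas in the works above the log-weight has order $1/n$. Their result therefore does not say whether the usual dense ERGM is ever hard.

In this paper we show that it is, and we locate the boundary between the easy and the hard models, for every Hamiltonian. Sharp thresholds of this kind are known for the hard-core model \cite{weitz,sly}, for Ising models under a spectral condition \cite{ekz,gkk}, and for the Ising model at fixed magnetization \cite{cdkp}. For the ERGM, the threshold turns out to differ from the phase transition of the Glauber dynamics. Hardness begins only when a \emph{single vertex} can have two phases.

\subsection{Configuration space and notations}
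Let $E$ be the edge set of the complete graph on $[n]$ and let $M=\binom n2$. A graph is a vector $x\in\{0,1\}^E$, and $S(x)$ is its number of edges. We write $x_{e+}$, $x_{e-}$ and $x^e$ for $x$ with the edge $e$ inserted, deleted and flipped, and $\partial_eg(x)=g(x_{e+})-g(x_{e-})$. The \emph{star} of a vertex is the set of pairs containing it. We put $\sigma(t)=e^t/(1+e^t)$ and $\logit=\sigma^{-1}$.

A vector in $\R^E$ is also viewed as a symmetric matrix with zero diagonal, and the row $v$ of a matrix $Y$ is $Y_v$. Matrices and their rows are identified with step functions on $[0,1]^2$ and $[0,1]$. The norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_{\op}$ and the cut norm $\|Y\|_\square=\sup_{I,J}|\int_{I\times J}Y|$ refer to this identification, while $|\cdot|$ is the Euclidean norm. A graphon is a symmetric measurable map $[0,1]^2\to[0,1]$.

\subsection{The Hamiltonian and the Gibbs measure}
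Fix graphs $G_1,\dots,G_\ell$ with at most $a$ vertices each, and rational numbers $\beta_1,\dots,\beta_\ell$ of arbitrary sign. Let $N_G(x)$ count the injective homomorphisms of $G$ into $x$, and set
\[
H(x)=\sum_{i=1}^\ell\beta_i\frac{N_{G_i}(x)}{n^{|V(G_i)|-2}}.
\]
For \emph{covariates} $h\in\R^E$ and an integer $0\le s\le M$, define
\[
Z_h=\sum_xe^{H(x)+\langle h,x\rangle},\qquad Z_{h,s}=\sum_{x:\,S(x)=s}e^{H(x)+\langle h,x\rangle},
\]
and let $\pi_h$ and $\pi_{h,s}$ be the corresponding probability measures. Taking $h_e=\pm\infty$ pins the pair $e$, which amounts to conditioning on an observation. Large finite values have the same effect up to a negligible error.

The Hamiltonian is fixed. The input of an algorithm consists of $n$, a rational vector $h$, the number $s$ and an accuracy $\e$. An \emph{FPRAS} computes the logarithm of the partition function within $\e$, with probability at least $3/4$. An \emph{efficient sampler} outputs a graph whose law is within total variation distance $\e$ of the Gibbs measure. Both must run in time polynomial in the input length and $1/\e$.

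\subsection{Glauber dynamics}
Let $\nu\propto e^{H^*}$ be a measure on $\{0,1\}^E$. Put $p_e=\sigma(\partial_eH^*)$ and $D_e=p_e(1-p_e)$. The Glauber dynamics picks a uniform $e\in E$ and makes it an edge with probability $p_e$. When every pair is updated at rate one, the generator and the Dirichlet form are
\[
\cL g=\sum_e(p_e-x_e)\partial_eg,\qquad \cE(g)=\sum_e\E_\nu\big[D_e(\partial_eg)^2\big].
\]

\subsection{Stability of a single vertex}
Suppose that a new vertex with adjacency profile $u:[0,1]\to[0,1]$ is attached to a graph which looks like a graphon $W$. To leading order, $H$ increases by $nV_W(u)$, where
\[
V_W(u)=\sum_i\beta_i\sum_{r\in V(G_i)}\int\prod_{t\sim r}u(y_t)\prod_{tt'\in E(G_i-r)}W(y_t,y_{t'})\,dy .
\]
Let $\nabla V_W(u)(y)$ and $K_{W,u}(y,z)$ be the first and second $L^2$-derivatives of $V_W$ at $u$. They are obtained by deleting one or two of the factors $u(y_t)$ in all possible ways, and setting the corresponding variables equal to $y$, or to $y$ and $z$. Define
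\begin{equation}\label{kappa}
\kappa=\kappa(H)=\sup\big\{\langle w,K_{W,u}w\rangle:\ W,\ u,\ w=\sqrt{u(1-u)}\,w_0,\ \|w_0\|_2\le1\big\}.
\end{equation}
Thus $\kappa<1$ says that the energy plus the entropy of one vertex is uniformly concave, whatever the rest of the graph may be. Integrating \eqref{kappa} along a segment gives, in $L^2[0,1]$,
\begin{equation}\label{monotone}
\langle\nabla V_W(u)-\nabla V_W(u'),u-u'\rangle\le\kappa\,\langle\logit u-\logit u',u-u'\rangle .
\end{equation}

The standard example is the \emph{Markov random graph} \cite{fs}:
\begin{equation}\label{markov}
H(x)=\frac\alpha n\,\#\{\text{two-stars}\}+\frac\lambda n\,\#\{\text{triangles}\},
\end{equation}
with unlabelled counts. Here $K_{W,u}=\alpha+\lambda W$, which takes values between $\alpha_-=\min(\alpha,\alpha+\lambda)$ and $\alpha_+=\max(\alpha,\alpha+\lambda)$. The case $\alpha=0$ is the \emph{edge-triangle model}.

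\begin{lemma}\label{values}
For \eqref{markov} we have $\kappa=\frac14\max(\alpha_+,|\lambda|/2)$. For any $H$ with all $\beta_i\ge0$,
\[
\kappa=\max_{0\le q\le1}\ \sum_i\beta_i\sum_{r\in V(G_i),\ d_r\ge2}d_r(d_r-1)\,q^{d_r-1}(1-q),
\]
where $d_r$ is the degree of $r$.
\end{lemma}
\begin{proof}
For $w$ as in \eqref{kappa} we have $\|w\|_1\le\frac12$. In the first case, separating the positive and negative parts of $w$ gives
\[
\langle w,Kw\rangle\le\tfrac{\alpha_++\alpha_-}2\big(\textstyle\int w\big)^2+\tfrac{|\lambda|}2\|w\|_1^2\le\tfrac14\max(\alpha_+,|\lambda|/2).
\]
The bound is attained with $u\equiv\frac12$, and either $K\equiv\alpha_+$, or $K=\alpha_+$ inside two halves of $[0,1]$ and $K=\alpha_-$ across them. In the second case $0\le K_{W,u}\le K_{1,u}$. The latter kernel is a constant depending only on $q=\int u$, and $\|w\|_1^2\le\int u(1-u)\le q(1-q)$. Equality holds for $W\equiv1$, $u\equiv q$ and $w_0\equiv1$.
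\end{proof}

\section{Statements of the results}

\noindent\textbf{The computational threshold.} Our main result classifies all Hamiltonians with $\kappa\ne1$.

\begin{maintheorem}\label{main}
Let $H$ be any Hamiltonian as above.
\begin{enumerate}
\item[(i)] If $\kappa<1$, there are an FPRAS for $Z_{h,s}$ and an efficient sampler for $\pi_{h,s}$, valid for all $h$ and $s$. The same holds for $Z_h$ and $\pi_h$.
\item[(ii)] If $\kappa>1$ and $\mathrm{NP}\ne\mathrm{RP}$, then for every $\delta>0$, no randomized polynomial time algorithm approximates $Z_{h,s}$ within a factor $\exp(n^{2-\delta})$. There is also no efficient sampler for $\pi_{h,s}$.
\end{enumerate}
\end{maintheorem}

Since $H=O(n^2)$, an approximation within $\exp(O(n^2))$ is obtained by ignoring $H$. So the exponent in (ii) is best possible.

\medskip
\noindent\textbf{Poincar\'e inequality.} When $\kappa<1$, the measure $\pi_h$ can still have several phases, and then it has no uniform spectral gap. The next result says that this is the only obstruction, and that boundedly many statistics remove it.

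A partition $\cP=\{V_1,\dots,V_k\}$ of $[n]$ divides $E$ into \emph{blocks} $B$, one for each pair $i\le j$. Let $S_B(x)$ be the number of edges of $x$ in $B$. Let $\cZ$ be the set of integer vectors $z=(z_B)$ with $-|B|\le z_B\le2|B|$. For $A>0$ and $z\in\cZ$, put
\begin{equation}\label{umbrella}
P_z(x)=\sum_B\frac{A}{2|B|}\big(S_B(x)-z_B\big)^2,\qquad \nu_z(x)\propto\pi_h(x)e^{-P_z(x)}.
\end{equation}

\begin{maintheorem}\label{poincare}
Suppose that $\kappa<1$. There are constants $A,k_0,n_0,c_0>0$, depending only on $H$, with the following property. For $n\ge n_0$ and every $h$, one can find in polynomial time a partition $\cP$ with at most $k_0$ parts such that every $\nu_z$, $z\in\cZ$, satisfies
\begin{equation}\label{PI}
\operatorname{Var}(g)\le\frac4{1-\kappa}\,\cE(g)\qquad\text{for all }g.
\end{equation}
Moreover, $\pi_h$ is within total variation distance $e^{-c_0n^2}$ of a mixture of the $n^{O(1)}$ measures $\nu_z$.
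\end{maintheorem}

In discrete time, \eqref{PI} is a spectral gap of order $n^{-2}$, the order found in \cite{gn} for the homogeneous sub-critical model. The condition $\kappa<1$ is uniform in the covariates, and it neither implies nor is implied by sub-criticality.

\medskip
\noindent\textbf{Markov random graphs.} For the classical models, the threshold stays sharp when the number of edges is not prescribed. Recall that \#BIS is the problem of counting independent sets in bipartite graphs. It is equivalent to the ferromagnetic Ising model with mixed fields \cite{gj}, and no FPRAS is known for it; see \cite{ly}.

\begin{maintheorem}\label{markovthm}
Let $H$ be given by \eqref{markov}, with $\kappa>1$. If $\alpha_-<0$, there is no FPRAS for $Z_h$ unless $\mathrm{NP}=\mathrm{RP}$. If $\alpha_-=0$, an FPRAS for $Z_h$ gives one for \#BIS.

In particular, approximating $Z_h$ in the edge-triangle model is NP-hard for $\lambda<-8$, takes polynomial time for $-8<\lambda<4$, and is \#BIS-hard for $\lambda>4$.
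\end{maintheorem}

For comparison, Dobrushin's condition for this model is $|\lambda|<2$. For every $\lambda>27/8$ there is a constant covariate $h$ for which $p=\sigma(h+\lambda p^2)$ has two stable solutions, and the Glauber dynamics is then exponentially slow \cite{bbs}. The tractable interval thus extends strictly beyond the dynamical transition.

\begin{remark}
We do not treat $\kappa=1$. For $\kappa>1$, we also leave open the complexity of the unconditioned sum $Z_h$ outside the cases of Theorem \ref{markovthm}. The degree of the polynomial in Theorem \ref{main}(i) comes from the regularity lemma and is very large.
\end{remark}

\section{Main ideas of the proofs and organization of the article}

\subsection{Poincar\'e inequality}
We take $\cP$ to be a Szemer\'edi partition for the covariates. Call a graph good if it nearly solves the mean-field equation $x\approx p(x)$. By \eqref{monotone}, vertices in the same part of a good graph must behave alike. Consequently the Hessian of $H$ splits into almost orthogonal one-vertex terms, each bounded by $\kappa$, and a term which sees only the block densities. The penalty $P_z$ dominates the latter.

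A Bochner inequality in the manner of \cite{bcdp} turns this spectral bound into a gap. The bad graphs are handled by integration by parts, as in Stein's method for mean-field equations \cite{chat}. No monotonicity or coupling is needed.

The penalties \eqref{umbrella} are those of umbrella sampling \cite{tv}. Enumerating a few unstable directions was used for approximately low-rank Ising models in \cite{klr}, and regularity lemmas were applied to partition functions in \cite{jkm}. Here the Hessian depends on the graph and can have order $n$ eigenvalues bounded away from zero, so the right directions are not given in advance.

\subsection{Hardness}
If $\kappa>1$, we pin most of the graph so that each remaining vertex has two phases. Such vertices act as Ising spins which interact with strength of order one. The use of phase coexistence as a gadget goes back to \cite{sly} and its predecessors, and single-vertex metastability in the ERGM was discovered in \cite{bnn}. The difficulty for general $H$ is that the spins might not interact in a way that we can control. A perturbation argument produces two phases which have different degrees and which feel the edge between two spins. The edge count then fixes the magnetization, and this neutralizes all other interactions.

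\subsection{Organization of the paper}
Section \ref{sec:stab} proves the spectral bound, and Section \ref{sec:PI} deduces Theorem \ref{poincare}. The two parts of Theorem \ref{main} are proved in Sections \ref{sec:alg} and \ref{sec:hard}, and Theorem \ref{markovthm} in Section \ref{sec:markov}.

\section{Stability of the penalized model}\label{sec:stab}

In Sections \ref{sec:stab}--\ref{sec:alg} we assume $\kappa<1$. We use three standard facts from \cite[Chapters 8--10]{lov}.
\begin{enumerate}
\item[(F1)] If $Y$ has entries in $[-1,1]$, then
\[
\|Y\|_\square^4\le\|Y\|_\op^4\le\iint\Big(\int Y(v,y)Y(w,y)\,dy\Big)^2dv\,dw\le4\|Y\|_\square .
\]
\item[(F2)] In the density of a simple graph whose edges carry graphons, replacing the graphon $W$ on one edge by $W'$ changes the value by at most $\|W-W'\|_\square$.
\item[(F3)] For every $\e>0$, each symmetric matrix with entries in $[0,1]$ is within $\e$ in cut norm of a step matrix of the same kind with at most $q(\e)$ steps.
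\end{enumerate}

\subsection{Regular partitions}
Fix a partition $\cP$. A matrix is \emph{block constant} if it is constant on each $V_i\times V_j$. For a matrix $Y$ and a row $w$, put
\[
\|Y\|_\cP=\sum_{i,j}\|Y\1_{V_i\times V_j}\|_\square,\qquad |w|_\cP=\sum_j\Big|\frac1n\sum_{y\in V_j}w_y\Big|.
\]
Then $\|Y\|_\square\le\|Y\|_\cP\le\|Y\|_1$ and $\frac1n\sum_v|Y_v|_\cP\le2\|Y\|_\cP$.

For $F\in\{\sigma,\sigma'\}$, let $\bar F_{ij}(t)$ be the average of $F(h_{vy}+t)$ over $V_i\times V_j$. Functions are applied to matrices entrywise, with $\bar F$ acting as $\bar F_{ij}$ on $V_i\times V_j$. We call $\cP$ \emph{$(\gamma,R)$-regular} if the sizes of its parts differ by at most one and
\begin{equation}\label{reg}
\sum_{i,j}\ \sup_{|t|\le R}\big\|\big(F(h+t)-\bar F_{ij}(t)\big)\1_{V_i\times V_j}\big\|_\square\le\gamma\qquad\text{for }F=\sigma,\sigma'.
\end{equation}

Such a partition, with at most $k_0(\gamma,R)$ parts, can be found in polynomial time. Indeed, truncate and round the numbers $h_e$ to boundedly many values, so that $F(h_e+t)$ changes by at most $\gamma/4$ for $|t|\le R$. Each value defines a graph. For boundedly many graphs and any fixed accuracy, the algorithmic regularity lemma \cite{adlry} finds an equipartition of bounded size which is Szemer\'edi regular for all of them. (For several graphs, one runs the usual iteration with the sum of their indices.) This gives \eqref{reg}.

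Let $\theta$ be block constant, and let $g$ be a step matrix with $q$ steps, unrelated to $\cP$. If the entries of $\theta+g$ lie in $[-R,R]$, then applying \eqref{reg} on each of the $q^2$ products of steps gives
\begin{equation}\label{mixing}
\|F(h+\theta+g)-\bar F(\theta+g)\|_\cP\le q^2\gamma .
\end{equation}

\subsection{The penalized Hamiltonian}
For a graphon $W$, let $G[W](v,y)=\nabla V_W(W_v)(y)$. This is the $\beta$-weighted sum, over oriented edges $rr'$ of the graphs $G_i$, of the density of $G_i$ with this edge deleted and with $r,r'$ sent to $v,y$. It is symmetric, and $\partial_{vy}H(x)=G[x](v,y)+O(1/n)$. Expanding the square produces densities of simple graphs, because the two roots are not adjacent. Hence (F2) gives
\begin{equation}\label{Gcont}
\|G[W]-G[W']\|_2^2\le C\|W-W'\|_\square .
\end{equation}

Let $C_H$ bound $|\partial_eH|$ and $|G[W]|$. Given $A$, let $R_0=\lceil C_H+2A+1\rceil$ and $R=2R_0$. The algorithm will need the slightly larger family of Hamiltonians
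\begin{equation}\label{family}
H^*=tH+\langle h,x\rangle+cS(x)-P_z(x),\qquad t\in[0,1],\quad |c|\le R_0,\quad z\in\cZ .
\end{equation}
Our estimates depend on $H$ only through the graphs $G_i$ and upper bounds on $|\beta_i|$ and $\kappa$. They are therefore uniform in $t$, and we take $t=1$. For each $x$ we have
\begin{equation}\label{field}
\partial_eH^*(x)=h_e+\theta_e+G[x]_e+O(1/n),\qquad \theta_e=c+A\,\frac{z_B-S_B(x)}{|B|}\quad(e\in B).
\end{equation}
We regard $\theta$ as a block constant matrix. The entries of $\theta+G[W]$ lie in $[-R,R]$ for every graphon $W$.

Let $J=(\partial_e\partial_fH^*)_{e,f}$, let $D$ also denote the diagonal operator $\operatorname{diag}(D_e)$, and let $\Pi$ be the orthogonal projection of $\R^E$ onto vectors that are constant on blocks. The penalty contributes $-A\Pi$ to $J$, apart from a diagonal term of order $n^{-2}$. Moreover,
\begin{equation}\label{Jbound}
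J_{ef}=O(n^{-1})\ \text{ if $e,f$ share a vertex},\qquad J_{ef}=O(n^{-2})\ \text{ otherwise}.
\end{equation}
The implied constants in \eqref{field} and \eqref{Jbound} may depend on $A$ and $k_0$, but not on $h$.

Call $x$ \emph{good} if $p=(p_e(x))_e$ satisfies
\begin{equation}\label{good}
\|x-p\|_\square\le\gamma\qquad\text{and}\qquad |x_v-p_v|_\cP\le\gamma\ \text{ for every }v\in[n].
\end{equation}

\begin{proposition}\label{stable}
There are $A,\gamma,n_0$, depending only on $H$, such that for $n\ge n_0$, every $(\gamma,R)$-regular $\cP$ with at most $k_0(\gamma,R)$ parts, every $H^*$ in \eqref{family} and every good $x$,
\[
\lambda_{\max}\big(D^{1/2}JD^{1/2}\big)\le\frac{1+\kappa}2 .
\]
\end{proposition}

In the rest of this section, $o(1)$ denotes a quantity which tends to zero when $n\to\infty$ and then $\gamma\to0$, with $A$ fixed, uniformly in everything else. Constants $C$ do not depend on $A$, $\gamma$ or $\cP$.

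\begin{lemma}\label{blocks}
For good $x$, there are symmetric block constant matrices $\bar p$ and $\bar D$ with entries in $[0,1]$ such that $\|p-\bar p\|_\cP=o(1)$ and $\|(D_e)_e-\bar D\|_\cP=o(1)$.
\end{lemma}
\begin{proof}
By (F3) and \eqref{Gcont}, $G[x]$ is within $C\sqrt\e$ in $L^2$ of a matrix $G[W']$ with $q(\e)$ steps. The functions $F$ and $\bar F_{ij}$ are Lipschitz. So \eqref{mixing} and \eqref{field} show that
\[
U:=\bar\sigma(\theta+G[x])\qquad\text{satisfies}\qquad \|p-U\|_\cP\le C\sqrt\e+q(\e)^2\gamma+o(1).
\]
As $\e$ is arbitrary, $\|p-U\|_\cP=o(1)$. By \eqref{good} and \eqref{Gcont}, $\|x-U\|_\square=o(1)$ and $\|G[x]-G[U]\|_2=o(1)$.

Jensen's inequality gives $\bar\sigma_{ij}'\le\bar\sigma_{ij}(1-\bar\sigma_{ij})$. Hence $\logit\circ\,\bar\sigma_{ij}$ is increasing and $1$-Lipschitz. Let $v,v'$ lie in the same part, and put $\rho_v=\|G[x]_v-G[U]_v\|_1$. In $L^2[0,1]$,
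\begin{align*}
I:=\langle\logit U_v-\logit U_{v'},U_v-U_{v'}\rangle
&\le\langle G[x]_v-G[x]_{v'},U_v-U_{v'}\rangle\\
&\le\langle\nabla V_U(U_v)-\nabla V_U(U_{v'}),U_v-U_{v'}\rangle+\rho_v+\rho_{v'}\\
&\le\kappa I+\rho_v+\rho_{v'},
\end{align*}
where the last step is \eqref{monotone}. Since $I\ge4\|U_v-U_{v'}\|_2^2$, the average of $\|U_v-U_{v'}\|_2^2$ over such pairs is $o(1)$. As $U$ is symmetric, it is within $o(1)$ in $L^2$ of its block average $\bar U$.

It follows that $\|G[x]-G[\bar U]\|_2=o(1)$, and $G[\bar U]$ is block constant. Take $\bar p=\bar\sigma(\theta+G[\bar U])$ and $\bar D=\overline{\sigma'}(\theta+G[\bar U])$, and apply \eqref{reg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Put $\delta=(1-\kappa)/10$. Fix a unit vector $\eta\in\R^E$ and let $\zeta=D^{1/2}\eta$.

\emph{Step 1: replacing the graph by a block model.} For distinct $v,y,w,z$, counting embeddings gives
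\[
\partial_{vy}\partial_{vz}H=\frac{K_{x,x_v}(y,z)}n+O(n^{-2}),\qquad
\partial_{vy}\partial_{wz}H=\frac{B_x(v,y,w,z)}{n^2}+O(n^{-3}).
\]
Here $B_W$ is the $\beta$-weighted sum, over ordered pairs of disjoint oriented edges of the $G_i$, of the density of $G_i$ with these two edges deleted and their endpoints sent to $v,y,w,z$. Bounding the error matrices by their row sums, we get
\begin{equation}\label{hess}
\langle\zeta,J\zeta\rangle=\frac1n\sum_{v,y,z}K_{x,x_v}(y,z)\zeta_{vy}\zeta_{vz}
+\frac1{4n^2}\sum_{v,y,w,z}B_x(v,y,w,z)\zeta_{vy}\zeta_{wz}-A|\Pi\zeta|^2+o(1).
\end{equation}

By Lemma \ref{blocks} and (F1), $\|x-\bar p\|_\op=o(1)$. In the two sums, replace the graphon $x$ by $\bar p$ one edge $tt'$ of $G_i$ at a time, keeping the row $x_v$ in the first sum. When all variables except $y_t,y_{t'}$ are fixed, the other factors form a function of $y_t$ times a function of $y_{t'}$. Each of these two functions contains at most one factor $\zeta$. In the first sum this is because $t,t'$ differ from the root. In the second it is because the two deleted edges are disjoint. By Cauchy--Schwarz, each replacement therefore costs at most $C\|x-\bar p\|_\op$.

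The kernel $B_{\bar p}$ is bounded and block constant, so its contribution is at most $C|\Pi\zeta|^2$. The kernel $K_{\bar p,u}$ is block constant, and its entries are $C$-Lipschitz functions of $u$ for the seminorm $|\cdot|_\cP$. By \eqref{good}, we may replace $x_v$ by $p_v$ for \emph{every} $v$. Put
\[
K_v=K_{\bar p,p_v},\qquad M_v=\tfrac1nD_v^{1/2}K_vD_v^{1/2},
\]
where $D_v=\operatorname{diag}(D_{vy})_y$ and $D_{vv}=0$. We regard $M_v$ as an operator on $\R^E$ supported on the star of $v$. By \eqref{kappa}, its spectrum lies in $[-C,\kappa]$. We have shown that
\begin{equation}\label{hess2}
\langle\zeta,J\zeta\rangle\le\sum_v\langle\eta,M_v\eta\rangle+(C-A)|\Pi\zeta|^2+o(1).
\end{equation}

\emph{Step 2: almost orthogonality of the stars.} Each edge lies in two stars, so the obvious bound for the sum in \eqref{hess2} is $2\kappa$. We now remove the factor $2$. Fix a polynomial $q$ with $q(0)=0$ and
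\[
\max(t-\delta,0)\le q(t)\le\max(t,0)+\delta\qquad\text{on }[-C,1].
\]
One can take $t^2$ times a polynomial slightly above $\max(t-\delta,0)/t^2$. Let $N_v=q(M_v)$ and $\Sigma=\sum_v\langle\eta,N_v\eta\rangle$. Then $0\preceq N_v\preceq\kappa+\delta$ and $\sum_v\langle\eta,M_v\eta\rangle\le2\delta+\Sigma$. Also
\[
\Sigma^2\le\Big|\sum_vN_v\eta\Big|^2\le(\kappa+\delta)\Sigma+X,\qquad X:=\sum_{v\ne w}\langle N_v\eta,N_w\eta\rangle,
\]
so that $\Sigma\le\kappa+\delta+\sqrt{\max(X,0)}$.

Write $N_v=\frac1nD_v^{1/2}L_vD_v^{1/2}$, where $L_v$ is a linear combination of the matrices $K_v(D_vK_v/n)^j$. Then $L_v$ is block constant and bounded by $C$. Its entries are $C$-Lipschitz functions of the rows $p_v$ and $(D_{vy})_y$, for the seminorm $|\cdot|_\cP$. Two stars share exactly one edge, and so
\[
X=\frac1{n^2}\sum_{v,w,y,z}D_{vw}\,L_v(w,y)\,L_w(v,z)\,\zeta_{vy}\zeta_{wz}.
\]
Let $\bar L_v$ be defined like $L_v$, using the rows $\bar p_v$ and $\bar D_v$. By Lemma \ref{blocks}, the average over $v$ of $\max_{y,z}|L_v-\bar L_v|$ is $o(1)$. Replacing $L$ by $\bar L$ thus changes this quadratic form by $o(1)$ in Hilbert--Schmidt norm.

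Next, for fixed $y,z$, the matrix $\big((D_{vw}-\bar D_{vw})\bar L_v(w,y)\bar L_w(v,z)\big)_{v,w}$ has cut norm $o(1)$, since the last two factors are bounded and block constant. By (F1), replacing $D$ by $\bar D$ costs at most
\[
o(1)\cdot\frac1n\sum_{y,z}|\zeta_y||\zeta_z|=o(1).
\]
The remaining kernel is bounded and block constant in all four variables. Hence $X\le C|\Pi\zeta|^2+o(1)$, and $\Sigma\le\kappa+2\delta+C|\Pi\zeta|^2+o(1)$.

Substituting in \eqref{hess2}, we get $\langle\zeta,J\zeta\rangle\le\kappa+4\delta+(C-A)|\Pi\zeta|^2+o(1)$. Choose $A=C$, then $\gamma$ small, then $n_0$ large. The bound becomes $\kappa+5\delta=(1+\kappa)/2$.
\end{proof}

\section{Poincar\'e inequality: Proof of Theorem \ref{poincare}}\label{sec:PI}

Fix $A$, $\gamma$ and $\cP$ as in Proposition \ref{stable}. From now on, constants may depend on $A$, $\gamma$ and $k_0$. We prove \eqref{PI} for $\nu\propto e^{H^*}$, for every $H^*$ in \eqref{family}. Conditioning on all pairs except $e$ gives
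\begin{equation}\label{ibp}
\E[(x_e-p_e)F]=\E[D_e\,\partial_eF],
\end{equation}
and, since $D_e\le\min(p_e,1-p_e)$,
\begin{equation}\label{flip}
\E\big[D_e\big(F(x_{e+})+F(x_{e-})\big)\big]\le\E F\qquad\text{for }F\ge0 .
\end{equation}

We first show that a function cannot concentrate on the bad graphs without a large cost in energy.

\begin{lemma}\label{bad}
For every function $\varphi$, we have $\E[\varphi^2\1\{x\text{ is not good}\}]\le\frac Cn\big(\cE(\varphi)+\E\varphi^2\big)$.
\end{lemma}
\begin{proof}
Fix a vertex $v$, and let $\cE_v$ be the part of $\cE$ coming from its star. Let $\psi_y\in[-1,1]$, $y\neq v$, be functions of the pairs outside this star, and put
\[
Y=Y(v,\psi)=\frac1n\sum_{y\ne v}\psi_y\,(x_{vy}-p_{vy}).
\]
Then $|Y|\le1$. By \eqref{Jbound}, $|\partial_eY|\le C/n$ for $e\ni v$. Writing $\pm$ for values at $x_{e\pm}$, we have
\begin{align*}
|\partial_e(\varphi^2Y^3)|&\le|\partial_e\varphi|\sum_\pm|\varphi_\pm Y_\pm^3|+|\varphi_+\varphi_-|\,|Y_+^3-Y_-^3|\\
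&\le|\partial_e\varphi|\sum_\pm|\varphi_\pm Y_\pm^2|+\frac Cn\sum_\pm\varphi_\pm^2\big(Y_\pm^2+n^{-2}\big).
\end{align*}
Apply \eqref{ibp} with $F=\psi_y\varphi^2Y^3$ and sum over $y$. By Cauchy--Schwarz and \eqref{flip},
\[
\E[\varphi^2Y^4]\le\Big(\frac2n\,\cE_v(\varphi)\,\E[\varphi^2Y^4]\Big)^{1/2}+\frac Cn\,\E\big[\varphi^2(Y^2+n^{-2})\big].
\]
Using $\frac CnY^2\le\frac14Y^4+C^2n^{-2}$, we conclude that
\begin{equation}\label{star}
\E[\varphi^2Y^4]\le\frac4n\,\cE_v(\varphi)+\frac C{n^2}\,\E\varphi^2 .
\end{equation}

For $w\ne v$, let $\psi^{vw}_y$ be the value of $x_{wy}-p_{wy}$ after all edges at $v$ are deleted. By \eqref{Jbound}, this deletion changes $p_{wy}$ by $O(1/n)$ for $y\ne v$. Hence
\[
\frac1n\sum_y(x-p)_{vy}(x-p)_{wy}=Y(v,\psi^{vw})+O(1/n).
\]
By (F1) and \eqref{good}, for large $n$,
\[
\1\{x\text{ is not good}\}\le C\sum_v\Big(\sum_{j\le k}Y(v,\1_{V_j})^4+\frac1n\sum_{w\ne v}Y(v,\psi^{vw})^4\Big).
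\]
The lemma follows from \eqref{star}, because $\sum_v\cE_v=2\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
Given $g$, write $g_e=\partial_eg$ and $g_{ef}=\partial_e\partial_fg$. Put
\[
\varphi=\Big(\sum_eD_eg_e^2\Big)^{1/2},\qquad Q=\sum_{e\ne f}\E[D_eD_fg_{ef}^2],
\]
so that $\E\varphi^2=\cE(g)$. We have $\E(\cL g)^2=\cE(g)+\sum_{e\ne f}T_{ef}$, where $T_{ef}=\E[(x_e-p_e)(x_f-p_f)g_eg_f]$. Use \eqref{ibp} for $e$ and then for $f$, together with the rule $\partial_e(FF')=F\,\partial_eF'+F'(x^e)\,\partial_eF$. This gives the identity
\[
T_{ef}=\E[D_eD_fg_{ef}^2]+\E[D_f\,g_{ef}\,g_e(x^f)\,\partial_fD_e]-\E[D_e\,g_e\,g_f(x^e)\,\partial_ep_f].
\]
Since $|(\log\sigma')'|\le1$, we have
\[
|\partial_fD_e|\le C|J_{ef}|D_e,\qquad |\partial_fD_e^{1/2}|\le C|J_{ef}|D_e^{1/2},\qquad \partial_ep_f=J_{ef}D_f\big(1+O(|J_{ef}|)\big),
\]
uniformly in $h$. Also $g_e(x^f)=g_e\pm g_{ef}$. For large $n$ it follows that
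\[
T_{ef}\ge\E\Big[D_eD_f\Big(\tfrac12g_{ef}^2-J_{ef}g_eg_f-CJ_{ef}^2(g_e^2+g_f^2)\Big)\Big].
\]
By \eqref{Jbound}, $\sum_fJ_{ef}^2\le C/n$, and $\Lambda(x):=\lambda_{\max}(D^{1/2}JD^{1/2})\le C$ for every $x$. Summing over $e\neq f$,
\begin{equation}\label{bochner}
\E(\cL g)^2\ge\Big(1-\frac Cn\Big)\E\varphi^2-\E[\Lambda\varphi^2]+\frac Q2 .
\end{equation}

By the triangle inequality,
\[
(\partial_f\varphi)^2\le\sum_{e\ne f}\big(\partial_f(D_e^{1/2}g_e)\big)^2\le C\sum_{e\ne f}D_e\big(g_{ef}^2+J_{ef}^2g_e^2\big).
\]
So $\cE(\varphi)\le C(Q+\E\varphi^2)$. Proposition \ref{stable} and Lemma \ref{bad} now give
\[
\E[\Lambda\varphi^2]\le\frac{1+\kappa}2\,\E\varphi^2+\frac Cn\big(Q+\E\varphi^2\big).
\]
For large $n$, \eqref{bochner} becomes $\E(\cL g)^2\ge\frac{1-\kappa}4\cE(g)$. Applied to the eigenfunctions of $\cL$, this proves \eqref{PI}.

Finally, since each $S_B(x)$ is an integer, the sum of $e^{-P_z(x)}$ over all integer vectors $z$ equals
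\[
\Theta:=\prod_B\sum_{j\in\Z}e^{-Aj^2/(2|B|)},
\]
whatever $x$ is. Every $z\notin\cZ$ has $|z_B-S_B(x)|>|B|$ for some $B$, and $|B|\ge n^2/C$. Therefore, for some $c_0>0$,
\begin{equation}\label{unity}
1-e^{-c_0n^2}\le\Theta^{-1}\sum_{z\in\cZ}e^{-P_z(x)}\le1\qquad\text{for all }x.
\end{equation}
Multiplying by $\pi_h(x)$ gives the mixture representation.
\end{proof}

\section{Sampling and counting: Proof of Theorem \ref{main}(i)}\label{sec:alg}

If $n<n_0$ or $\e<10e^{-c_0n^2}$, we enumerate all graphs, in time polynomial in $1/\e$. Assume otherwise. Real numbers are handled in floating point with polynomially many digits.

Adding a constant to all the covariates multiplies $Z_{h,s}$ by a known factor and does not change $\pi_{h,s}$. We choose this constant so that, under the product measure with marginals $\sigma(h_e)$, both $\{S\ge s\}$ and $\{S\le s\}$ have probability at least $1/3$. It is found by bisection: the two probabilities are monotone and $M$-Lipschitz in the constant, and they can be computed by dynamic programming. We then compute $\cP$ for the shifted covariates. Let $\nu_{z,c}^t$ and $Z^t_{z,c}$ be the Gibbs measure and partition function of \eqref{family}. We omit $t$ when $t=1$.

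\emph{Sampling the components.} The graph $x_e=\1\{h_e>0\}$ has probability at least $e^{-Cn^2}$ under each $\nu^t_{z,c}$. By \eqref{PI}, the Glauber dynamics started from it is within total variation distance $\e'$ of $\nu^t_{z,c}$ after $Cn^2(n^2+\log(1/\e'))$ steps.

\emph{Normalizing the components.} At $t=0$ the partition function factorizes over blocks. Each factor is a weighted sum of the elementary symmetric polynomials of $(e^{h_e+c})_{e\in B}$, so it can be computed. The ratio $Z^{t+n^{-2}}_{z,c}/Z^t_{z,c}$ is the mean of $e^{H/n^2}$ under $\nu^t_{z,c}$. This variable is bounded above and below by positive constants, so its mean can be estimated by sampling. Multiplying $n^2$ such ratios gives an FPRAS for $Z_{z,c}$.

\emph{Reaching the slice.} We claim that for each $z$ there is $c\in M^{-1}\Z\cap[-R_0,R_0]$ with
\begin{equation}\label{slice}
\nu_{z,c}(S=s)\ge\frac1{Cn^2}.
\end{equation}
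The conditional log-odds of $e$ under $\nu_{z,c}$ are within $R_0$ of $h_e+c$. Hence $\nu_{z,R_0}$ stochastically dominates the product measure above, and $\nu_{z,-R_0}$ is dominated by it. The closed sets $\{c:\nu_{z,c}(S\ge s)\ge\frac13\}$ and $\{c:\nu_{z,c}(S\le s)\ge\frac13\}$ are thus nonempty, and they cover $[-R_0,R_0]$. Take $c$ in their intersection.

If $\nu_{z,c}(S=s)<\frac16$, then $g=\1\{S>s\}$ has variance at least $\frac1{18}$. By \eqref{flip}, $\cE(g)\le M\nu_{z,c}(S=s)$. So \eqref{PI} gives \eqref{slice}. Moving $c$ to the grid changes each probability by at most a constant factor, which proves the claim.

A suitable $c=c(z)$ is found by sampling at all the grid points. By \eqref{unity}, up to a relative error $O(e^{-c_0n^2})$,
\[
Z_{h,s}=\Theta^{-1}\sum_{z\in\cZ}e^{-c(z)s}\,Z_{z,c(z)}\;\nu_{z,c(z)}(S=s).
\]
There are polynomially many terms. Each can be estimated within a factor $1\pm\e/10$, with failure probability at most $\e/(10|\cZ|)$. This is the FPRAS.

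To sample, choose $z$ with probability proportional to its estimated term, and draw from $\nu_{z,c(z)}$ until $S=s$. By \eqref{slice}, polynomially many draws suffice with probability $1-\e/10$. Summing over $s$, or first drawing $s$ with probability proportional to the estimate of $Z_{h,s}$, handles $Z_h$ and $\pi_h$. \qed

\section{Hardness: Proof of Theorem \ref{main}(ii)}\label{sec:hard}

Now let $\kappa>1$. We identify symmetric $k\times k$ matrices and vectors in $[0,1]^k$ with step functions on $k$ equal blocks. We write $\bar u$ for the mean of $u$, and $g_j(u)$ for the value of $\nabla V_W(u)$ on block $j$. The effect of an edge between two new vertices with profiles $u,u'$ is
\[
\Delta_W(u,u')=\sum_i\beta_i\sum_{(r,r'):\,rr'\in E(G_i)}\int\prod_{\substack{t\sim r\\ t\ne r'}}u(y_t)\prod_{\substack{t\sim r'\\ t\ne r}}u'(y_t)\prod_{tt'\in E(G_i-r-r')}W(y_t,y_{t'})\,dy .
\]
This is symmetric in $u,u'$, and $\Delta_W(u,W_j)=g_j(u)$.

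\subsection{A vertex with two phases}
A \emph{design} consists of a symmetric $W\in(0,1)^{k\times k}$, a nonempty set $\cA\subset[k]$ of \emph{active} blocks, and the following data. Each $j\notin\cA$ has a \emph{frozen value} in $(0,1)$. Each $j\in\cA$ has a probability measure $\rho_j$ on $\R$ with exactly five atoms. For $j\in\cA$, put
\[
F_j(t)=\int\log(1+e^{t+b})\,\rho_j(db),\qquad I_j(u)=\inf_t\big(F_j(t)-tu\big).
\]
The function $I_j$ is continuous and strictly concave on $[0,1]$. It is smooth inside and has infinite slope at both ends. On vectors whose inactive coordinates have their frozen values, define
\[
\Phi(u)=V_W(u)+\frac1k\sum_{j\in\cA}I_j(u_j).
\]
Maximizers of $\Phi$ are interior. A point is critical exactly when $u_j=F_j'(g_j(u))$ for all $j\in\cA$. Translating $\rho_j$ by $c$ adds $cu_j$ to $I_j$.

\begin{lemma}\label{design}
There is a design for which $\Phi$ has exactly two maximizers $u^\pm$, both with negative definite Hessian, and
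\begin{equation}\label{generic}
\bar u^+\ne\bar u^-,\qquad \Delta_W(u^+,u^+)\ne\Delta_W(u^-,u^+).
\end{equation}
Moreover, after a common translation of all the atoms, all its parameters are rational.
\end{lemma}
\begin{proof}
\emph{Step 1: two maximizers.} By \eqref{kappa} and $L^2$ approximation, there is a step graphon $W$ with values in $(0,1)$ for which $V_W$ plus the binary entropy is not concave on step functions with the same blocks. Make all blocks active, and let the five atoms be close to $0$. Then $\Phi$ is still not concave.

Take an interior point where $\Phi$ lies below its concave envelope. A supporting hyperplane of the envelope at this point touches $\Phi$ at least twice. So, after translating the measures $\rho_j$, the function $\Phi$ has at least two maximizers. Now split each block into $a$ identical copies. By strict concavity of the $I_j$, the maximizers are the old ones, and they are constant on copies.

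Choose two maximizers $u^\pm$ which differ in as few coordinates as possible. Let $\cA$ be the set of these coordinates, so $|\cA|\ge a$. Freeze the other coordinates at their common values. For $j\in\cA$, the numbers $t_j^\pm=g_j(u^\pm)$ are distinct, because $F_j'(t_j^\pm)=u_j^\pm$.

\emph{Step 2: isolating them.} Let $j\in\cA$, and let $b_1,\dots,b_5$ be the atoms of $\rho_j$. Changing their weights by numbers $c_l$ with $\sum c_l=0$ adds to $F_j$ a function $\psi$ with
\[
\psi'(t)=\sum_l\frac{c_l\,\xi}{\xi+e^{-b_l}}=\frac{\xi\,Q(\xi)}{\prod_l(\xi+e^{-b_l})},\qquad \xi=e^t .
\]
By partial fractions, $Q$ can be any sufficiently small polynomial of degree at most three.

Let $\xi_\pm=e^{t_j^\pm}$, and take $Q$ to be a small negative multiple of $(\xi-\xi_-)(\xi-\xi_0)(\xi-\xi_+)$. By the intermediate value theorem, we can choose $\xi_0$ strictly between $\xi_-$ and $\xi_+$ so that $\psi(t_j^+)=\psi(t_j^-)$. Then $\psi$ attains its maximum exactly at $t_j^\pm$, with $\psi''<0$ there.

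The new $I_j$ is therefore at most the old one plus $\max\psi$, with equality exactly at $u_j^\pm$. Its second derivative at these points, which equals $-1/F_j''(t_j^\pm)$, has strictly decreased. After doing this for all $j\in\cA$, the maximizers are those old maximizers with $u_j\in\{u_j^+,u_j^-\}$ for all $j$. By minimality of $\cA$, they are just $u^\pm$, and both are now nondegenerate.

Hence, for every nearby design, $\Phi$ has a unique critical point near each of $u^\pm$. Both are nondegenerate local maxima, and every global maximizer is one of them.

\emph{Step 3: moving them.} Let $(W',v^+,v^-)$ be close to $(W,u^+,u^-)$, with $v_j^+=v_j^-$ for $j\notin\cA$. We claim that $v^\pm$ are the two maximizers of a nearby design with graphon $W'$. Use $v_j^\pm$ as the frozen values, and recompute $t_j^\pm$ from $W'$ and $v^\pm$. We need $F_j'(t_j^\pm)=v_j^\pm$ for $j\in\cA$, and $\Phi(v^+)=\Phi(v^-)$. Given the first conditions, the last one prescribes the value of $\sum_j\big(F_j(t_j^+)-F_j(t_j^-)\big)$. The linear map
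\[
Q\longmapsto\big(\psi'(t_j^+),\ \psi'(t_j^-),\ \psi(t_j^+)-\psi(t_j^-)\big)
\]
is onto $\R^3$, as one sees from $Q=\xi-\xi_\pm$ and $Q=(\xi-\xi_+)(\xi-\xi_-)$. So a small change of the weights meets all these conditions, which proves the claim.

To obtain \eqref{generic}, it suffices to show that neither of the polynomials
\[
\bar v^+-\bar v^-,\qquad \Delta_{W'}(v^+,v^+)-\Delta_{W'}(v^-,v^+)
\]
vanishes identically on the space of triples with $v_j^+=v_j^-$ for $j\notin\cA$. This is clear for the first. Suppose that the second vanishes. Since $W'$ is arbitrary, we may permute the blocks. Hence $\Delta_{W'}(v^-,v^+)=\Delta_{W'}(v^+,v^+)$ whenever $v^-$ and $v^+$ differ in at most $a$ coordinates. The polynomial $v^-\mapsto\Delta_{W'}(v^-,v^+)$ has degree less than $a$, so it must be constant. Taking $W'=W$ and $v^+=W_j$ with $j\in\cA$, we find that $g_j$ is constant. This contradicts $t_j^+\ne t_j^-$.

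\emph{Step 4: rationality.} Move all the parameters to nearby rationals, and then translate all the atoms by a common $c$. The difference between the two local maximum values has derivative $\bar u^+-\bar u^-\ne0$ in $c$. So some small $c$ makes them equal again, and the open conditions \eqref{generic} persist.
\end{proof}

Fix this design. For $\tau,\tau'\in\{\pm1\}$ and a real number $h_0$, write
\[
\omega(\tau,\tau')=\log\big(1+e^{h_0+\Delta_W(u^\tau,u^{\tau'})}\big)=\omega_0+\omega_1(\tau+\tau')+\omega_2\tau\tau' .
\]
If $\omega_2$ vanished for infinitely many $h_0$, then comparing two quadratic polynomials in $e^{h_0}$ would show that all the values $\Delta_W(u^\tau,u^{\tau'})$ coincide. By \eqref{generic}, we may thus fix $h_0$ with $\omega_2\ne0$, and we take it rational after the translation of Lemma \ref{design}. A common translation of the covariates only multiplies $Z_{h,s}$ by a constant. So we analyze the real parameters, while the reduction uses the rational ones.

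\subsection{Reduction to a spin system}
Take $m$ \emph{special} vertices and $N=n-m$ \emph{bulk} vertices, where $\sqrt n\le m=o(n)$. Divide the bulk into $k$ equal blocks, with $N$ divisible by the necessary denominators. Given a graph $\Gamma$ on the special vertices, define covariates as follows.
\begin{itemize}
\item Pin the bulk to a random graph in which pairs between blocks $j,j'$ are present independently with probability $W_{jj'}$. With high probability, it is within $O(n^{-1/2})$ of $W$ in operator norm.
\item For each special $i$ and active $j$, assign to the pairs between $i$ and block $j$ the atoms of $\rho_j$, in exactly the proportions $\rho_j$. For inactive $j$, pin these pairs so that the proportion of edges is the frozen value. All these assignments are made in independent uniformly random orders.
\item Give the pairs in $\Gamma$ the covariate $h_0$, and pin the other special pairs to be absent.
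\end{itemize}
Pinning is implemented by covariates $\pm n^3$. All other terms in the Hamiltonian are $O(n^2)$, so this changes the partition function by a factor $1+o(1)$ and a constant independent of $\Gamma$.

Fix a rational $d$ with $(d-\bar u^-)/(\bar u^+-\bar u^-)\in(\frac13,\frac23)$. Let $s$ be the number of bulk edges plus $\lfloor dmN\rfloor$. Let $m_+$ be the integer nearest to $m(d-\bar u^-)/(\bar u^+-\bar u^-)$, and let $\mathcal T$ be the set of $\tau\in\{\pm1\}^m$ with exactly $m_+$ plus signs.

\begin{proposition}\label{effective}
There is a number $\Lambda_0$, independent of $\Gamma$, such that for each $\Gamma$, with probability at least $0.99$,
\[
\log Z_{h,s}=\Lambda_0+\max_{\tau\in\mathcal T}\sum_{ii'\in\Gamma}\omega(\tau_i,\tau_{i'})+O(\mathrm{err}),\qquad \mathrm{err}=\frac{m^3}n+m\sqrt n .
\]
\end{proposition}
\begin{proof}
Let $x_i$ be the row of the special vertex $i$, restricted to the bulk, and let $u_i\in[0,1]^k$ be its vector of block averages. Let $o_{ii'}$ be the vector of block averages of the product $x_ix_{i'}$, minus $u_iu_{i'}$.

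Sort the embeddings of each $G_i$ by the number of special vertices they use. Those using at least three contribute $O(m^3/n)$ to $H$. In those using one or two, we replace the bulk by $W$, at a total cost $O(m\sqrt n)$. The densities are then polynomials in the block averages of the rows and of their pairwise products. Using $N/n=1-m/n$, we obtain, uniformly in $x$,
\begin{gather*}
H(x)=\widetilde H(x)+O\Big(\mathrm{err}+\sum_{i<i'}|o_{ii'}|\Big),\\
\widetilde H=H_0+\sum_i\big(NV_W(u_i)+mV_1(u_i)\big)+\sum_{i<i'}\big(\Omega(u_i,u_{i'})+x_{ii'}\Delta_W(u_i,u_{i'})\big).
\end{gather*}
Here $H_0$ depends only on the bulk, $V_1$ is a fixed polynomial, and $\Omega$ is a fixed symmetric polynomial.

\emph{Removing the overlaps.} Let $\widetilde Z$ and $\widetilde\E$ be the partition function and Gibbs expectation with $\widetilde H$ in place of $H$. Neither $\widetilde Z$ nor the law of $(u_i)$ depends on the random orders. After averaging over these orders, the rows are, given $(u_i)$, independent and uniform subject to their block averages.

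Hoeffding's inequality for sampling without replacement \cite{hoef} gives $\E[e^{Cm|o_{ii'}|}\mid x_{i'}]\le C'e^{C'm^2/n}$. By H\"older's inequality, the same bound holds for the mean of $\exp(C\sum_{i'<i}|o_{ii'}|)$ given the earlier rows. Integrating out the rows one at a time and using Markov's inequality, we get
\[
\widetilde\E\,e^{C\sum|o_{ii'}|}\le e^{O(\mathrm{err})}
\]
with probability at least $0.999$. Since $\widetilde\E e^{-X}\ge1/\widetilde\E e^X$, it follows that $\log Z_{h,s}=\log\widetilde Z+O(\mathrm{err})$.

\emph{Evaluating $\widetilde Z$.} By Stirling's formula, the covariate weight of all rows with block averages $u$ is $\exp\big(\frac Nk\sum_{j\in\cA}I_j(u_j)+O(\log n)\big)$. There are $e^{O(m\log n)}$ possible profiles $(u_i)$. If we sum freely over the pairs in $\Gamma$, the log-weight of a profile is $H_0+N\sum_i\Phi(u_i)+\Psi(u)+O(\mathrm{err})$, where
\[
\Psi(u)=m\sum_iV_1(u_i)+\sum_{i<i'}\Omega(u_i,u_{i'})+\sum_{ii'\in\Gamma}\log\big(1+e^{h_0+\Delta_W(u_i,u_{i'})}\big).
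\]
This function is $Cm$-Lipschitz in each $u_i$. Write $\Psi(\tau)$ for its value at $u_i=u^{\tau_i}$. On $\mathcal T$, its first two sums are constant. So it suffices to prove
\begin{equation}\label{goal}
\log\widetilde Z=H_0+Nm\max\Phi+\max_{\tau\in\mathcal T}\Psi(\tau)+O(\mathrm{err}).
\end{equation}

For the upper bound, let $u^{\tau_i}$ be the maximizer nearest to $u_i$, and let $\delta_i$ be its distance from $u_i$. By Lemma \ref{design}, $\Phi(u_i)\le\max\Phi-c\delta_i^2$ for some $c>0$. The constraint $S=s$ forces $\sum_i\bar u_i=dm+O(m^2/n)$. As $\bar u^+\ne\bar u^-$, changing $O(\sum_i\delta_i+m^2/n)$ signs brings $\tau$ into $\mathcal T$. Therefore
\[
N\sum_i\Phi(u_i)+\Psi(u)\le Nm\max\Phi+\max_{\mathcal T}\Psi+\sum_i\big(Cm\delta_i-cN\delta_i^2\big)+O(m^3/n).
\]
Each term of the last sum is at most $O(m^2/n)$.

For the lower bound, fix $\tau\in\mathcal T$. At $u_i=u^{\tau_i}$, some value $l$ of the number of edges in $\Gamma$ carries at least a fraction $m^{-2}$ of the free sum. The rows must then contain $\lfloor dmN\rfloor-l$ edges in total. This differs from $N\sum_i\bar u^{\tau_i}$ by $O(m^2)$. Spread the difference evenly over the rows, in one active block. We get an admissible profile with $|u_i-u^{\tau_i}|=O(m/n)$, at a cost $O(m^2/n)$ for each row. This proves \eqref{goal}.
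\end{proof}

\subsection{Conclusion of the proof}
We may assume $\delta<1$. Let $T$ be the adjacency matrix of a graph with $q$ vertices, $e(T)$ edges and maximum cut $\mathrm{mc}(T)$. Choose $n\asymp q^{20/\delta}$ and $m=4qL\asymp n^{1-\delta/4}$. Divide half of the special vertices into $2q$ clouds of size $L$, and call the others spare. Let $T^*$ be the $m\times m$ matrix obtained by blowing up
\[
\begin{pmatrix}-T&T\\T&-T\end{pmatrix}
\]
along the clouds, with zeros on the spare vertices. Its row sums and its diagonal vanish. Put each pair $ii'$ in $\Gamma$ independently, with probability $\frac12(1+\operatorname{sgn}(\omega_2)T^*_{ii'})$.

By Hoeffding's inequality and a union bound, with high probability, for all $\tau$,
\[
\sum_{ii'\in\Gamma}\omega(\tau_i,\tau_{i'})=\frac12\sum_{i<i'}\omega(\tau_i,\tau_{i'})-\frac{|\omega_2|L^2}4(\mu-\mu')^{\top}T(\mu-\mu')+O(m^{3/2}).
\]
Here $\mu,\mu'\in[-1,1]^q$ are the average signs in the two groups of clouds. The first term is constant on $\mathcal T$. The second is multilinear in $\mu-\mu'$, so it is maximized when $\mu'=-\mu$ and $\mu$ is a maximum cut. This choice extends to an element of $\mathcal T$ by means of the spare vertices, since $m_+/m\in[\frac14,\frac34]$. By Proposition \ref{effective},
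\[
\log Z_{h,s}=\Lambda_1+2|\omega_2|L^2\big(2\,\mathrm{mc}(T)-e(T)\big)+O(m^2n^{-\delta/4}),
\]
where $\Lambda_1$ does not depend on $T$. The error term, and also $n^{2-\delta}$, are $o(L^2/q^2)$.

Apply the supposed approximation algorithm to the instances built from $T$, from the empty graph and from a single edge, using the same bulk. The last two runs eliminate the unknown constants $\Lambda_1$ and $|\omega_2|$. Since $|2\,\mathrm{mc}(T)-e(T)|\le q^2$, we recover $\mathrm{mc}(T)$ exactly, with probability at least $3/4$ after standard amplification. Computing the maximum cut is NP-hard, so $\mathrm{NP}\subset\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

Finally, conditioning on a pair is implemented by a change of covariate. An efficient sampler would therefore give an FPRAS, by fixing the pairs one at a time to their more likely values \cite{jvv}. \qed

\section{Markov random graphs: Proof of Theorem \ref{markovthm}}\label{sec:markov}

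Without the edge constraint, we use spin-flip symmetry to balance the two phases. Take $m\le n^{1/10}$ special vertices and a bulk of even size $N=n-m$, split into two halves. Pin all pairs except those between a special vertex and the bulk. For a pinned pair $yz$, the number $K_{yz}=\alpha+\lambda x_{yz}$ can be either of $\alpha_\pm$, as we please.

In the variables $s_i=2x_i-1\in\{\pm1\}^N$, the Hamiltonian is quadratic, and the covariates can replace its linear part by any other. So, for any $\xi\in\{\pm1\}^N$ and rational $b_i=O(m)$, we can make $Z_h$ a known multiple of
\begin{equation}\label{rows}
\sum_{s_1,\dots,s_m}\exp\Big(\sum_iU(s_i)+\frac1{4n}\sum_{i<i'}K_{ii'}\langle s_i,s_{i'}\rangle+\sum_i\frac{b_i}N\langle s_i,\xi\rangle\Big),
\end{equation}
where $U(s)=\frac1{4n}\sum_{y<z}K_{yz}s_ys_z$.

If $\kappa=\alpha_+/4$, take $K\equiv\alpha_+$ on the bulk and $\xi\equiv1$. Otherwise $\kappa=|\lambda|/8$ and $\alpha_++\alpha_-<0$. In that case take $K=\alpha_+$ inside the halves, $K=\alpha_-$ across them, and $\xi=\pm1$ on the two halves. In both cases
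\[
U(s)=N\big(\tfrac\kappa2\mu^2-c\mu'^2\big)+O(m),\qquad c\ge0,
\]
where $\mu=\langle s,\xi\rangle/N$, and $\mu'$ is half the difference between the averages of $s_y\xi_y$ on the two halves. As $\kappa>1$, energy plus entropy has exactly two maximizers. They are $(\mu,\mu')=(\pm r,0)$, where $r=\tanh(\kappa r)>0$, and they are nondegenerate.

Let the rows be independent with law proportional to $e^U$. The normalizing constant of this law is a sum over two edge counts, and so it is computable. By symmetry, the signs $\tau_i$ of $\langle s_i,\xi\rangle$ are independent and uniform, with ties broken at random. By Stirling's formula and Hoeffding's inequality, outside an event of probability $e^{-\Omega(\sqrt n)}$,
\[
\frac{\langle s_i,\xi\rangle}N=r\tau_i+O(n^{-1/4}),\qquad\frac{\langle s_i,s_{i'}\rangle}n=r^2\tau_i\tau_{i'}+O(n^{-1/4})
\]
for all $i\ne i'$. The last two sums in \eqref{rows} are always $O(m^2)=o(\sqrt n)$, so the exceptional event is negligible. Up to a computable factor and a relative error $O(m^2n^{-1/4})$, the sum \eqref{rows} therefore equals
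\begin{equation}\label{ising}
\sum_{\tau\in\{\pm1\}^m}\exp\Big(\frac{r^2}4\sum_{i<i'}K_{ii'}\tau_i\tau_{i'}+r\sum_ib_i\tau_i\Big).
\end{equation}
Taking $n$ polynomially large, an FPRAS for $Z_h$ gives one for \eqref{ising}, with arbitrary $K_{ii'}\in\{\alpha_-,\alpha_+\}$.

\emph{The case $\alpha_-<0$.} Since $\kappa>1$, we have $\lambda\ne0$, and so $\alpha_0:=\min(\alpha_+,0)>\alpha_-$. Take two disjoint copies of a graph $T$ on $q$ vertices, and replace each vertex by a cloud of $L=q^4$ spins. Let $b=0$. Choose the $K_{ii'}$ independently, with mean $\alpha_-$ between adjacent clouds and mean $\alpha_0$ otherwise. With high probability, for all $\tau$,
\[
\sum_{i<i'}K_{ii'}\tau_i\tau_{i'}=\frac{\alpha_0}2\Big(\sum_i\tau_i\Big)^2-\frac{(\alpha_0-\alpha_-)L^2}2\big(\mu_1^\top T\mu_1+\mu_2^\top T\mu_2\big)+O(m^{3/2}),
\]
where $\mu_1,\mu_2$ are the vectors of cloud averages in the two copies. Both terms are maximized when $\mu_1=-\mu_2$ is a maximum cut. So the logarithm of \eqref{ising} is
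\[
\tfrac{r^2}2(\alpha_0-\alpha_-)L^2\big(2\,\mathrm{mc}(T)-e(T)\big)+o(L^2),
\]
and it determines $\mathrm{mc}(T)$.

\emph{The case $\alpha_-=0$.} Now \eqref{ising} is an Ising model on an arbitrary graph, with coupling $J_0=r^2\alpha_+/4>0$ and arbitrary fields of size $O(m)$. Given a bipartite graph on $q$ vertices, replace each edge by $L$ paths of length two. Summing over the middle spins gives the coupling $LJ_1$ on each original edge, where $J_1=\frac12\log\cosh(2J_0)>0$.

Choose the fields, to sufficient precision, so that an edge from a left vertex $v$ to a right vertex $w$ has weight $\exp\big(-LJ_1(1+\tau_v)(1-\tau_w)\big)$. Call $v$ occupied if $\tau_v=1$, and $w$ occupied if $\tau_w=-1$. Up to a computable factor, \eqref{ising} is then the number of independent sets plus $O(2^qe^{-4LJ_1})$. Taking $L=C(q+\log(1/\e))$ completes the reduction.

For the edge-triangle model, Lemma \ref{values} gives $\kappa=\max(\lambda/4,-\lambda/8)$, and $\alpha_-=\min(\lambda,0)$. Together with Theorem \ref{main}(i), this proves the last assertion. \qed

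\end{document}
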